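\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mgoth}{\mathfrak{m}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lnd}{LND}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{noname}[theorem]{}

\begin{document}

\title[Invariants of the binary quintic: a short proof]
{Automorphisms of the invariants of the binary quintic:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A50, 13N15, 14H20, 14R20}
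\keywords{binary quintic, locally nilpotent derivation, rigid ring, plane quartic}

\begin{abstract}
Let $Q$ be the ring of $\SL_2$-invariants of binary quintics over an algebraically
closed field $k$ of characteristic zero. Daigle and Freudenburg proved that
$\Aut_k(Q)\cong k^*$, as one case of a theorem about hypersurfaces
$w^n+f(x,y,z)=0$. We give a short proof of their theorem in its full generality.
The structure theory of locally nilpotent derivations of $k[x,y,z]$ is replaced by
a degree estimate for jacobian determinants and the genus formula for a plane
quartic. We also show by example that, contrary to a corollary stated in their
paper, the space of binary quintics has nonlinear equivariant automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic zero. The group $\SL_2(k)$
acts by linear substitutions on the space $V_d\subset k[X,Y]$ of binary forms of
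degree $d$, and we write $Q=k[V_5]^{\SL_2}$ for the ring of invariants of the
quintic. By a classical result of Hermite (see \cite{Dixmier}), $Q$ has generators
$x,y,z,w$ of degrees $12,8,4,18$, subject to the single relation $w^2=F$, where
\begin{equation}\label{Hermite}
F=x^2z^3-2xy^2z^2+y^4z-72x^2yz+8xy^3-432x^3 .
\end{equation}
Daigle and Freudenburg \cite{DF} determined the automorphism group of $Q$ by
treating a whole family of rings of this shape. Their main results are Theorems
\ref{main1}, \ref{main2} and \ref{main3} below. The purpose of this paper is to
prove all three by a shorter and more elementary route.

\medskip

Give the variables of $R=k[x,y,z]$ the weights $3,2,1$ respectively, and let $R_d$
be the space of homogeneous polynomials of weight $d$. The hypotheses of \cite{DF}
on a polynomial $f\in R_9$ are these.
\begin{itemize}
\item[(C1)] $f$ is prime in $R$.
\item[(C2)] $\Proj(R/fR)$ has more than one singular point.
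\item[(C3)] $f(x,y,0)=px^3+qxy^3$, with $pq\ne0$.
\item[(C4)] $f_z(x,y,0)=rx^2y+sy^4$, with $3ps-qr\ne0$.
\end{itemize}

\begin{theorem}\label{main1}
Assume {\rm(C1)--(C3)}. Then $D^2f\neq0$ for every nonzero locally nilpotent
derivation $D$ of $R$.
\end{theorem}

In the notation of \cite{DF}, this says that $|f|_R\ge2$. It is the difficult step.
The proof in \cite{DF} combines Miyanishi's theorem on the kernel of $D$
\cite{Miyanishi}, the theorem of Daigle and Kaliman on its plinth ideal \cite{DK},
results on homogeneous derivations and on derivations of rank two, and the
cylindricity criterion of Chitayat and Daigle \cite{CD}. It then eliminates the
possible weights of the generators of $\ker D$ case by case.

We use none of these results. Suppose that $D^2f=0$, and follow the generic orbit of
$D$ to infinity. A jacobian estimate shows that the orbit tends to a singular point
of $\Proj(R/fR)$. This curve is a plane quartic on the chart $z\ne0$, so (C2) forces
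the singularity to be mild. The same estimate then produces a nonzero polynomial of
negative $D$-degree, which is absurd.

The first half of this argument has a close precedent in the proofs of Yau's
conjecture by Chen, Liu, Yau and Zuo \cite{CLYZ} and by Ma \cite{Ma}. They too
rescale an orbit of a derivation satisfying $D^2f=0$ and obtain in the limit a
common zero of the partial derivatives of $f$. In their setting the singularity is
isolated, so this is already a contradiction. Here such zeros exist, and we must
measure how fast the orbit approaches them.

\begin{theorem}\label{main2}
Assume {\rm(C1)--(C3)}, and let $n\ge2$ be an integer prime to $3$. Then
$A=R[W]/(W^n+f)$ is a rational UFD, and it is rigid: it has no nonzero locally
nilpotent derivation.
\end{theorem}

The passage from {\it Theorem\,\ref{main1}} to rigidity is due to Freudenburg and
Moser-Jauslin \cite{FMJ}, and the other two assertions are cases of
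\cite[Theorem 3.8]{DFN}. We include direct proofs, each a few lines long.

Let $w\in A$ be the class of $W$, and grade $A=\bigoplus_{i\in\N}A_i$ by giving
$x,y,z,w$ the weights $3n,2n,n,9$. For $\tau\in k^*$, let $\phi_\tau$ be the
automorphism of $A$ that multiplies $A_i$ by $\tau^i$. These automorphisms form a
group $T$, which is isomorphic to $k^*$ because $\gcd(n,9)=1$.

\begin{theorem}\label{main3}
Assume {\rm(C1)--(C4)}, and let $n\ge2$ be an integer prime to $3$. Then
$\Aut_k(A)=T\cong k^*$.
\end{theorem}

At this point \cite{DF} invokes the theorem of Arzhantsev and Gaifullin \cite{AG}
on the maximal torus of a rigid variety. We need only the elementary observation
behind it ({\it Lemma\,\ref{components}}), which goes back to Flenner and
Zaidenberg \cite{FZ}. The computation of graded automorphisms in \cite{DF} is
shortened by first putting $f$ in Tschirnhaus form. Taking $n=2$ and $f=-F$ gives:

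\begin{corollary}\label{cor1}
The group $\Aut_k(Q)$ is isomorphic to $k^*$.
\end{corollary}

From this corollary and a result of Kurth \cite{Kurth}, it is deduced in
\cite[Corollary 1.5]{DF} that the group $\Aut_{\SL_2}(V_5)$ of equivariant
polynomial automorphisms of $V_5$ is isomorphic to $k^*$. We do not reprove that
statement, because it is false; a counterexample is given in
{\it Section\,\ref{SEC:equivariant}}. The four results above do not depend on it.

\section{Preliminaries}

All derivations are $k$-linear. To keep two notions apart, we use the word
\emph{weight} for gradings and \emph{degree} for the function $\deg_D$ below.

\medskip

\paragraph{\bf Locally nilpotent derivations.}
Let $B$ be an integral domain containing $k$, and let $\lnd(B)$ be the set of its
locally nilpotent derivations; \cite{Freudenburg} is a general reference. Each
$D\in\lnd(B)$ gives an injective homomorphism
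\[
\epsilon=\exp(tD):B\to B[t],\qquad \epsilon(b)=\sum_{j\ge0}\frac{D^jb}{j!}\,t^j .
\]
The {\bf $D$-degree} of $b$ is $\deg_Db=\deg_t\epsilon(b)$, with $\deg_D0=-\infty$.
It is nonnegative on nonzero elements, additive on products, and strictly lowered
by $D$. The leading coefficient of $\epsilon(b)$ lies in $\ker D$.

\begin{lemma}\label{components} {\rm (See \cite{FZ,AG}.)}
Suppose that $B=\bigoplus_{d\in\N}B_d$ is graded and finitely generated over $k$.
\begin{itemize}
\item[{\bf(a)}] If $B$ is not rigid, it has a nonzero homogeneous locally nilpotent
derivation.
\item[{\bf(b)}] If $B$ is rigid, every diagonalizable derivation of $B$ maps each
$B_d$ into itself.
\end{itemize}
\end{lemma}

\begin{proof}
Write a nonzero derivation as $\partial=\partial_l+\dots+\partial_m$, where
$\partial_i$ raises weights by $i$ and $\partial_l,\partial_m\ne0$. For $b\in B_d$,
the component of weight $d+jm$ of $\partial^jb$ is $\partial_m^jb$. So if $\partial$
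is locally nilpotent then so is $\partial_m$, which gives (a).

If $\partial$ is diagonalizable, the elements $\partial^jb$ span a
finite-dimensional space, so their components have bounded weights. Thus $m>0$
would make $\partial_m$ locally nilpotent. Also, $l<0$ would make $\partial_l$
locally nilpotent, since $B$ has no negative weights. Rigidity therefore gives
$l=m=0$.
\end{proof}

\paragraph{\bf The polynomial ring in three variables.}
Write $J(g_1,g_2,g_3)$ for the jacobian determinant with respect to $x,y,z$.
Estimates like the following one are familiar for the ordinary degree, notably from
the work of Shestakov and Umirbaev \cite{SU}.

\begin{lemma}\label{jacobian}
If $0\neq D\in\lnd(R)$ and $g_1,g_2,g_3\in R\setminus\{0\}$, then
\[
\deg_DJ(g_1,g_2,g_3)\le\deg_Dg_1+\deg_Dg_2+\deg_Dg_3-1 .
\]
\end{lemma}

\begin{proof}
The map $\epsilon$ extends to a $k[t]$-automorphism of $R[t]$. So
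$J(\epsilon x,\epsilon y,\epsilon z)$ is a unit of $R[t]$, and setting $t=0$ shows
that it equals $1$. By the chain rule,
\[
\epsilon\big(J(g_1,g_2,g_3)\big)=J(\epsilon g_1,\epsilon g_2,\epsilon g_3).
\]
The right side has $t$-degree at most $m=\sum_i\deg_Dg_i$. Its coefficient of $t^m$
is $J(h_1,h_2,h_3)$, where $h_i\in\ker D$ is the leading coefficient of
$\epsilon g_i$. This determinant is zero, because the jacobian matrix of
$h_1,h_2,h_3$ kills the nonzero vector $(Dx,Dy,Dz)$.
\end{proof}

\paragraph{\bf Plane quartics.}
We use two classical facts about a singular point $P$ of an irreducible plane curve
$\Phi=0$; see \cite[Examples V.3.9.2, V.3.9.3 and Exercise I.5.14]{Hartshorne}.
\begin{itemize}
\item If $P$ has multiplicity $m$ then its delta invariant satisfies
$\delta_P\ge m(m-1)/2$. On a curve of degree $d$, the sum of the $\delta_P$ is at
most $(d-1)(d-2)/2$.
\item If $P$ is a double point, there are formal coordinates $U,V$ at $P$ in which
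$\Phi=U^2+V^l$ for some $l\geq2$, and then $\delta_P=\lfloor l/2\rfloor$.
(A unit factor can be absorbed into $U$ and $V$ by extracting roots.)
\end{itemize}
Given $f\in R_9$, put $u=x/z^3$, $v=y/z^2$ and $\Phi=f(u,v,1)$, so that
\begin{equation}\label{dehom}
\Phi=f/z^9,\qquad \Phi_u=f_x/z^6,\qquad \Phi_v=f_y/z^7 .
\end{equation}

\begin{lemma}\label{quartic}
Assume {\rm(C1)--(C3)}.
\begin{itemize}
\item[{\bf(a)}] Over any extension field of $k$, the only common zero of $f$, $f_x$
and $z$ is the origin.
\item[{\bf(b)}] The curve $\Phi=0$ in $\A^2$ is irreducible, and at each of its
singular points there are formal coordinates in which $\Phi=U^2+V^l$ with
$2\le l\le5$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a). The equations $x(px^2+qy^3)=0$ and $3px^2+qy^3=0$ force $x=y=0$.

Part (b). By (a), the open sets $z\ne0$ and $f_x\ne0$ cover $\Proj(R/fR)$. The ring
$(R/fR)[1/f_x]$ is regular by the jacobian criterion, so its subring of weight zero
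is normal, and the second open set is a smooth curve. By (C2), the first open set,
which is the curve $\Phi=0$, has at least two singular points.

The polynomial $\Phi$ is irreducible by (C1). It has degree $4$, since it contains
$uv^3$ and its monomials $u^iv^j$ satisfy $3i+2j\le9$. Hence $\sum\delta_P\le3$, and
as there are at least two terms, each $\delta_P$ is at most $2$. So every singular
point is a double point, with $l\le5$.
\end{proof}

\section{Proofs of the main theorems}

\begin{noname}{\bf Proof of {\it Theorem\,\ref{main1}}.}
Suppose that $0\ne D\in\lnd(R)$ and $\deg_Df\le1$. Since $f_x=J(f,y,z)$ and
$f_y=J(x,f,z)$, {\it Lemma\,\ref{jacobian}} gives
\begin{equation}\label{estimate}
\deg_Df_x\le\deg_Dy+\deg_Dz,\qquad \deg_Df_y\le\deg_Dx+\deg_Dz .
\end{equation}

\smallskip\noindent
{\it Step 1: the orbit tends to a singular point.} Let
\[
\lambda=\max\big(\tfrac13\deg_Dx,\ \tfrac12\deg_Dy,\ \deg_Dz\big)\ge\tfrac13 .
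\]
Let $\xi,\eta,\zeta\in K=\Frac(R)$ be the coefficients of
$t^{3\lambda},t^{2\lambda},t^{\lambda}$ in $\epsilon x,\epsilon y,\epsilon z$
respectively, where the coefficient of a non-integral power is $0$. They are not all
zero. For $g\in R_d$, the coefficient of $t^{d\lambda}$ in $\epsilon g$ is
$g(\xi,\eta,\zeta)$. Now $f,f_x,f_y$ have weights $9,6,7$, whereas
\[
\deg_Df\le1<9\lambda,\qquad \deg_Df_x\le3\lambda<6\lambda,\qquad
\deg_Df_y\le4\lambda<7\lambda
\]
by \eqref{estimate}. So $f,f_x,f_y$ all vanish at $(\xi,\eta,\zeta)$. By
{\it Lemma\,\ref{quartic}}(a) we have $\zeta\ne0$, and hence $\lambda=\deg_Dz\ge1$.

By \eqref{dehom}, $(u_0,v_0)=(\xi/\zeta^3,\eta/\zeta^2)$ is a common zero of
$\Phi,\Phi_u,\Phi_v$. The singular locus of the curve $\Phi=0$ is finite and $k$ is
algebraically closed, so $u_0,v_0\in k$. Take $x-u_0z^3$, $y-v_0z^2$, $z$ as new
variables. This preserves the weights and (C1)--(C3), and \eqref{estimate} holds in
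any system of variables. We may therefore assume that $\Phi=0$ is singular at the
origin and that
\[
\deg_Dx<3\lambda,\qquad \deg_Dy<2\lambda,\qquad \deg_Dz=\lambda\geq1 .
\]

\smallskip\noindent
{\it Step 2: it approaches that point too fast.}
The fractions $\bar u=\epsilon x/(\epsilon z)^3$ and
$\bar v=\epsilon y/(\epsilon z)^2$ now lie in $t^{-1}K[[t^{-1}]]$, so they can be
substituted into any power series $G\in k[[u,v]]$. Define
\[
\nu(G)=\lambda^{-1}\ord_{t^{-1}}G(\bar u,\bar v)\in[0,\infty].
\]
Then $\nu(GH)=\nu(G)+\nu(H)$ and $\nu(G+H)\ge\min(\nu(G),\nu(H))$, and
\begin{equation}\label{liouville}
\nu(g/z^d)=d-\lambda^{-1}\deg_Dg\le d\qquad\text{for all nonzero }g\in R_d .
\end{equation}
Let $\mu=\min(\nu(u),\nu(v))>0$, which is the least value of $\nu$ on the maximal
ideal $\mgoth=(u,v)$. From \eqref{dehom}, \eqref{estimate} and \eqref{liouville} we
get
\begin{align*}
\nu(\Phi)&\ge9-\lambda^{-1}\ge8,\\
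\nu(\Phi_u)&\ge5-\lambda^{-1}\deg_Dy=3+\nu(v)\ge3+\mu,\\
\nu(\Phi_v)&\ge6-\lambda^{-1}\deg_Dx=3+\nu(u)\ge3+\mu .
\end{align*}
By {\it Lemma\,\ref{quartic}}(b), $\Phi=U^2+V^l$ with $\mgoth=(U,V)$ and $l\le5$.
The series $2U=\partial\Phi/\partial U$ belongs to the ideal $(\Phi_u,\Phi_v)$, so
$\nu(U)\ge3+\mu$. Since $U$ and $V$ generate $\mgoth$, it follows that $\nu(V)=\mu$.
Thus
\[
5\mu\ge\nu(V^l)=\nu(\Phi-U^2)\ge\min(8,\,6+2\mu),
\]
which gives $\mu\ge8/5$. Let $\beta u+\gamma v\ne0$ be the linear part of $U$. It
differs from $U$ by an element of $\mgoth^2$, so
\[
\nu(\beta u+\gamma v)\ge\min(3+\mu,\,2\mu)>3 .
\]
But $\beta u+\gamma v=(\beta x+\gamma yz)/z^3$, and this contradicts
\eqref{liouville}. \hfill$\qed$
\end{noname}

\begin{setup}\label{setup}
Assume (C1)--(C3), let $n\geq 2$ be prime to $3$, and fix $a,b\in\Z$ with $na+9b=1$.
The ring $A=R\oplus Rw\oplus\dots\oplus Rw^{n-1}$ is a domain, by Eisenstein's
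criterion at $f$. Because $\gcd(n,9)=1$, the summand $Rw^i$ is exactly the sum of
the $A_j$ with $j\equiv9i\pmod n$. In particular $A_{nd}=R_d$ and $A_9=kw$, and
every homogeneous element of $A$ has the form $gw^i$ with $g\in R$ homogeneous and
$0\le i<n$.
\end{setup}

\begin{noname}{\bf Proof of {\it Theorem\,\ref{main2}}.}
Suppose that $A$ is not rigid. By {\it Lemma\,\ref{components}}(a) there is a
nonzero homogeneous $D\in\lnd(A)$, and then $D(R)\subseteq Rw^i$ for some $i$ with
$0\le i<n$. So $\delta=w^{-i}D|_R$ is a derivation of $R$, and
\begin{equation}\label{deltaf}
w^i\,\delta f=Df=-nw^{n-1}Dw .
\end{equation}
If $\delta=0$ then \eqref{deltaf} gives $Dw=0$ and hence $D=0$; so $\delta\ne0$. Put
$m=\deg_Dw$. Then $\delta$ lowers $\deg_D$ by at least $1+im$, and is therefore
locally nilpotent.

If $i<n-1$, then \eqref{deltaf} gives $\delta f\in wA\cap R=fR$. Since
$\deg_D\delta f<\deg_Df$, this forces $\delta f=0$. If $i=n-1$, then
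\[
\deg_D\delta^2f\le nm-2\big(1+(n-1)m\big)<0 .
\]
In both cases $\delta^2f=0$, contrary to {\it Theorem\,\ref{main1}}. So $A$ is
rigid.

Let $S$ be the set of nonzero homogeneous elements of $A$. By Setup \ref{setup}, the
part of $S^{-1}A$ of weight zero is $k(u,v)$. As $\sigma=z^aw^b$ is a unit of weight
$1$, we get $S^{-1}A=k(u,v)[\sigma,\sigma^{-1}]$, so $A$ is rational. The element
$w$ is prime, since $A/wA=R/fR$. A homogeneous prime $\pi$ of $R$ not dividing $f$
also stays prime in $A$, since in the graded ring
$A/\pi A=\bigoplus_{i<n}(R/\pi R)w^i$ a product of nonzero homogeneous elements is
nonzero. Thus $S$ is generated by units and primes. A noetherian domain is a UFD if
its localization at such a set is one (Nagata's criterion,
\cite[Theorem 20.2]{Matsumura}), so $A$ is a UFD. \hfill$\qed$
\end{noname}

\subsection*{Preparation for the proof of {\it Theorem\,\ref{main3}}}
We keep Setup \ref{setup} and assume (C4) as well.

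\begin{lemma}\label{graded}
If $\alpha\in\Aut_k(A)$ and $\alpha(A_i)=A_i$ for all $i$, then $\alpha\in T$.
\end{lemma}

\begin{proof}
Regard $f$ as a cubic in $x$. A substitution $x\mapsto x-\frac r{3p}yz+cz^3$, for a
suitable $c\in k$, removes its quadratic term. A substitution $y\mapsto y+c'z^2$
then removes the monomial $xy^2z^2$. Both preserve the grading, so we may assume
that
\[
f=px^3+(qy^3+q'yz^4+q''z^6)\,x+h(y,z).
\]
The coefficient of $y^4z$ in $h$ is $s-qr/(3p)$, which is nonzero by (C4).

By Setup \ref{setup} there are $c_1,c_2,c_3,\rho\in k^*$, $e\in k$ and
$\psi\in k[y,z]$ such that
\[
\alpha(x)=c_3x+\psi,\qquad \alpha(y)=c_2y+ez^2,\qquad \alpha(z)=c_1z,\qquad
\alpha(w)=\rho w .
\]
Compare coefficients in the identity $\alpha(f)=\rho^nf$. The coefficient of $x^2$
gives $\psi=0$, and then that of $xy^2z^2$ gives $e=0$. The coefficients of $x^3$,
$xy^3$ and $y^4z$ give $c_3^3=c_3c_2^3=c_2^4c_1=\rho^n$. Hence $c_3^2=c_2^3$ and
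$c_3=c_1c_2$, so that $c_2=c_1^2$, $c_3=c_1^3$ and $\rho^n=c_1^9$. The scalar
$\tau=c_1^a\rho^b$ satisfies $\tau^n=c_1$ and $\tau^9=\rho$, and therefore
$\alpha=\phi_\tau$.
\end{proof}

\begin{noname}{\bf Proof of {\it Theorem\,\ref{main3}}.}
Let $\alpha\in\Aut_k(A)$, and let $E$ be the derivation that multiplies $A_i$ by
$i$. The derivation $E'=\alpha E\alpha^{-1}$ is diagonalizable, with eigenspaces
$\alpha(A_j)$. By {\it Theorem\,\ref{main2}} and {\it Lemma\,\ref{components}}(b) it
preserves every $A_i$, so $A_i=\bigoplus_j\big(A_i\cap\alpha(A_j)\big)$. Hence the
automorphism $\alpha\phi_2\alpha^{-1}$, which multiplies $\alpha(A_j)$ by $2^j$,
preserves every $A_i$ too. By {\it Lemma\,\ref{graded}} it equals $\phi_\tau$ for
some $\tau$.

Consequently each nonzero $A_i$ lies in a single $\alpha(A_{j(i)})$, where
$\tau^i=2^{j(i)}$. Computing $\tau^{ni}$ in two ways gives $n\,j(i)=i\,j(n)$, so
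$E'=cE$ with $c=j(n)/n$. The conjugate operators $E$ and $E'$ have the same least
positive eigenvalue, so $c=1$. Thus $\alpha$ commutes with $E$ and preserves every
$A_i$. By {\it Lemma\,\ref{graded}}, $\alpha\in T$. \hfill$\qed$
\end{noname}

\begin{noname}{\bf Proof of {\it Corollary\,\ref{cor1}}.}
It suffices to check (C1)--(C4) for the polynomial $F$ of \eqref{Hermite}, since
they are unaffected by a change of sign. We have $(p,q,r,s)=(-432,8,-72,1)$ and
$3ps-qr=-720$, which gives (C3) and (C4). The polynomials $F,F_x,F_y$ vanish at
$(0,0,1)$ and at $(-1,3,3)$, which gives (C2). Finally, with $\theta=u/v$,
\[
v^{-2}F(u,v,1)=(1+8\theta)v^2-2\theta(1+36\theta+216\theta^2)v+\theta^2 .
\]
This quadratic in $v$ is primitive over $k[\theta]$, and its discriminant
$256\,\theta^3(1+9\theta)^3$ is not a square. So $F(u,v,1)$ is irreducible in
$k[\theta,v^{\pm1}]=k[u,v^{\pm1}]$. Neither $y$ nor $z$ divides $F$, and (C1)
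follows. \hfill$\qed$
\end{noname}

\section{Remarks on equivariant automorphisms}\label{SEC:equivariant}

Multiplication by $\tau\in k^*$ on $V_5$ induces $\phi_{\tau^2}$ on $Q$. So, by
{\it Corollary\,\ref{cor1}}, every element of $\Aut_{\SL_2}(V_5)$ is a scalar times
an automorphism that fixes all invariants. The second factor need not be linear.

\begin{proposition}
The group $\Aut_{\SL_2}(V_5)$ contains a copy of $(k,+)$ that maps every
$\SL_2(k)$-orbit to itself and does not commute with the scalars. In particular,
$\Aut_{\SL_2}(V_5)\not\cong k^*$.
\end{proposition}

\begin{proof}
The fourth transvectant of binary forms,
\[
(G,H)_4=\sum_{j=0}^4(-1)^j\binom4j\,
(\partial_X^{4-j}\partial_Y^jG)\,(\partial_X^j\partial_Y^{4-j}H),
\]
is $\SL_2$-equivariant. Hence so is the classical linear covariant
$\ell:V_5\to V_1$, $\ell(P)=\big((P,P)_4^{\,2},P\big)_4$, which is homogeneous of
degree $5$; see \cite{GY}.

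Identify $\SL_2(k)$ with $\SL(V_1)$, and let $[\ ,\ ]$ be the determinant form on
$V_1$. For $c\in k$ and $L\in V_1$, let $g(c,L)\in\SL(V_1)$ be the map
$M\mapsto M+c[L,M]L$. It fixes $L$, and
\[
g(c,L)\,g(c',L)=g(c+c',L),\qquad
g(c,hL)=h\,g(c,L)\,h^{-1}\quad\text{for }h\in\SL_2(k).
\]
Define a polynomial map $\Theta_c:V_5\to V_5$ by
$\Theta_c(P)=g\big(c,\ell(P)\big)\cdot P$. It preserves orbits, and it is
equivariant by the second identity. Moreover
$\ell(\Theta_cP)=g\big(c,\ell(P)\big)\cdot\ell(P)=\ell(P)$, so the first identity
gives $\Theta_c\Theta_{c'}=\Theta_{c+c'}$. As $\Theta_0$ is the identity, each
$\Theta_c$ is an automorphism.

For $P=X^3Y^2+Y^5$ we find $(P,P)_4=864X^2$, so $\ell(P)$ is a nonzero multiple of
$\partial_Y^4P=120Y$. Hence $\Theta_c(P)=(X+\kappa cY)^3Y^2+Y^5$ for a constant
$\kappa\ne0$, and $c\mapsto\Theta_c$ is injective. Since $\ell$ has degree $5$, we
have $\tau^{-1}\Theta_c\,\tau=\Theta_{\tau^{10}c}$ for $\tau\in k^*$. So the group
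is not abelian.
\end{proof}

The maps $\Theta_c$ preserve the set of quintics with distinct roots. They are
therefore also counterexamples, in degree $5$, to the assertion of \cite{Kurth} that
an equivariant automorphism with this property is a scalar.

\end{document}
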